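\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large How far a scale-dependent non-extensivity parameter can describe turbulent velocity differences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Velocity differences in turbulent Couette-Taylor flow have been fitted by Tsallis densities with a tail exponent $w\propto r^\delta$ that grows with the distance $r$. We determine how much of this law a velocity field can obey when the standard deviation scales as $r^H$. For large $w$, a homogeneous isotropic incompressible field can follow it up to $\kappa_-\sqrt w$ standard deviations, and no homogeneous field can follow it beyond $\kappa_+\sqrt w$. The constants are explicit and differ by less than $0.1\%$ for the measured values of $\delta$. The law itself forces the far tails to decay at least like a stretched exponential with exponent $2\delta/(2H+\delta)$, and we find the optimal constant. For $\delta\to0$ at fixed $w$ we obtain the exact growth rate of the admissible amplitude range.
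\end{abstract}

\section{Introduction}

Extremizing the Tsallis entropy $S_q=(1-\sum_ip_i^q)/(q-1)$ with $q>1$ leads to probability densities with power-law tails \cite{tsa}. Beck proposed such densities for turbulent velocity differences \cite{hydro}. Beck, Lewis and Swinney \cite{BLS} fitted them to Couette-Taylor data with one parameter $q(r,Re)$, and found that the tail exponent $w=(4-2q)/(q-1)$ follows
\begin{equation}
w(r)=4(r/\eta)^\delta , \label{law}
\end{equation}
where $\eta$ is the Kolmogorov scale. They inferred that moments of order above $w-1$ do not exist, and that the flatness at $r=\eta$ diverges as $Re\to\infty$.

Later work derived Tsallis densities from a fluctuating temperature \cite{dyn} and gave a reason for $q$ to decrease with $r$ \cite{quasi}. Log-normal mixtures \cite{cast,jung} and stretched exponentials \cite{kail} are competing descriptions, also with scale-dependent parameters. Gotoh and Kraichnan \cite{GK} objected that differences at different distances are not independent degrees of freedom, and questioned whether they can be given different values of $q$.

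This raises a problem of realizability: is there one velocity field that has all the fitted densities? Known conditions on scaling exponents \cite{frisch,kraich}, recently made into a characterization \cite{hamz}, treat the distribution at each distance separately; \cite{hamz} notes that additivity of the differences is a further test. Fields with prescribed symmetric densities have been built from ensembles of Gaussian fields \cite{wil,fried}, most generally by matching quantiles across scales \cite{warn}. That method needs every quantile to define a valid structure function, which cannot be so for eq.~(\ref{law}), as we will see.

In this paper we treat the realizability problem for eq.~(\ref{law}) from both sides. We bound the amplitude up to which the law can hold, find the heaviest tail that can replace it, and construct three-dimensional fields that show how sharp these bounds are. The upper bounds rest on an elementary triangle inequality, whose qualitative consequence may be folklore. To our knowledge the thresholds, the optimal tail and the fields that attain them are new. The results are kinematic: the constructed fields are not claimed to solve the Navier-Stokes equations.

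Section 2 recalls the experiment and the fitted formula. Section 3 states the main theorem and proves its upper bounds, and Section 4 gives the construction. Section 5 evaluates the results for the measured parameters. Section 6 treats the limit $\delta\to0$ and its meaning for $Re\to\infty$.

\section{Experiment}

We use only published parameters. The measurements \cite{LS,BLS} were made with a probe at mid-gap, and gave $\delta=0.440$, $0.395$, $0.360$, $0.326$ at $Re=69000$, $133000$, $266000$, $540000$, for about $9<w<60$. The probe records a stationary signal $v$, with differences $u(r)=v(y+r)-v(y)$.

In terms of $w$, and with $\alpha=2-q=w/(w+2)$, the fitted formula is
\begin{align}
F_w(z)&=\Big(1+\frac{2\epsilon(z)}{w-1}\Big)^{-(w+2)/2},\label{F}\\
\epsilon(z)&=\tfrac12|z|^{2\alpha}-\frac{c_0}{w+2}\,\mathrm{sign}(z)\big(|z|^\alpha-\tfrac13|z|^{3\alpha}\big),\qquad c_0=0.248 .\nonumber
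\end{align}
Let $f_w$ be $F_w$ normalized, shifted and rescaled to mean 0 and variance 1. The skewness term is perturbative and makes $F_w$ singular at a value of $|z|$ of order $w$, so we set $F_w=0$ for $|z|>w^{3/5}$. The case $c_0=0$, without cutoff, will be called the symmetric formula. Sections 3 and 4 apply to both versions, since the symmetric formula has mass $e^{-cw\ln w}$ beyond the cutoff. Here and below $c$ and $C$ are positive constants that may change from line to line.

We assume that the standard deviation scales as $\sigma(r)\propto r^H$, with $H=1/3$ in Kolmogorov's theory, and choose units in which
\[
w(r)=r^\delta,\qquad \sigma(r)=r^H .
\]
The predicted density and its two tails are
\[
p_r(u)=\sigma^{-1}f_w(u/\sigma),\qquad T_r^\pm(x)=\int_x^\infty p_r(\pm u)\,du .
\]

\section{Theoretical bounds for longitudinal velocity differences}

We call a random field homogeneous if its differences are stationary; in three dimensions $u(r)$ is the longitudinal difference. The upper bounds use homogeneity along one line only, so they apply directly to the probe signal.

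Since $v(r)-v(0)=[v(R+r)-v(0)]-[v(R+r)-v(r)]$, every homogeneous field satisfies
\begin{equation}
P(|u(r)|>x_1+x_2)\le P(|u(R)|>x_1)+P(|u(R+r)|>x_2). \label{tri}
\end{equation}

It follows that a true asymptotic exponent $w(r)$ cannot increase strictly on any interval. Suppose it did, and take $R$ inside the interval. By (\ref{tri}), for all small $t$ the tail of $u(t)$ decays with exponent at least $w(R)$. Any $r$ is a multiple $nt$ of a small $t$, and $P(|u(nt)|>nx)\le nP(|u(t)|>x)$. Hence $w(r)\ge w(R)$ also for $r<R$, a contradiction. The same argument applies to the width of a log-normal mixture and to the exponent of a stretched exponential. Eq.~(\ref{law}) can therefore hold only on a finite range of amplitudes, which we now determine.

\medskip\noindent{\bf Definition.} A field {\em obeys the law up to $\kappa$}, with tolerance $\Delta\in(0,1)$, if for some $r_1$
\[
\Big|\frac{P(\pm u(r)>x)}{T_r^\pm(x)}-1\Big|\le\Delta
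\qquad\text{for all } r\ge r_1,\quad 0\le x\le\kappa\,\sigma\sqrt w .
\]

The predicted tails are governed by the function $J$ and its inverse $Q$ with respect to $x$,
\[
J(r,x)=\frac w2\ln\Big(1+\frac{x^2}{w\sigma^2}\Big),\qquad
Q(r,S)=\sigma\sqrt w\,\big(e^{2S/w}-1\big)^{1/2}.
\]
Define
\begin{equation}
\theta=\frac{2\delta}{2H+\delta},\qquad
k(\rho)=\big(e^{2\rho^{-\delta}}-1\big)^{1/2},\qquad g(\rho)=\rho^{\delta/\theta}k(\rho).
\end{equation}
Then
\[
Q(r,S)=S^{1/\theta}g(\rho)=k(\rho)\,\sigma\sqrt w,\qquad \rho=r/S^{1/\delta}.
\]
The logarithmic slope of $g$ is
\[
h(\rho)=H+\frac\delta2-\frac\delta2\,\frac{Y}{1-e^{-Y}},\qquad Y=2\rho^{-\delta},
\]
which increases from $-\infty$ to $H$. So $\ln g$ is convex in $\ln\rho$, tends to infinity at both ends, and has a unique minimum, $g_*=g(\rho_*)$. Define $\rho_+<\rho_-<\rho_*$ by
\begin{equation}
g(\rho_-)=2g_*,\qquad g(\rho_+)=g_*+g(\rho_*+\rho_+).
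\end{equation}
The roots are unique because $g(\rho)$ and $g(\rho)-g(\rho_*+\rho)$ decrease on $(0,\rho_*]$. Finally put
\[
\kappa_*=k(\rho_*),\qquad \kappa_\pm=k(\rho_\pm),\qquad
A=(2g_*)^{-\theta}=\frac{\ln(1+\kappa_*^2)}{2(2\kappa_*)^\theta},
\]
so that $\kappa_*<\kappa_-<\kappa_+$.

\medskip\noindent{\bf Theorem 1.} {\em Let $\delta>0$, $0<H<1/2$, and fix any tolerance.

(a) No homogeneous field obeys the law up to $\kappa>\kappa_+$.

(b) If a homogeneous field obeys the law up to $\kappa_*$, then at every distance $r>0$
\begin{equation}
\ln P(|u(r)|>x)\le-(A+o(1))\,w\Big(\frac{x}{\sigma\sqrt w}\Big)^{\theta}\qquad(x\to\infty). \label{far}
\end{equation}
If it obeys the law only up to a smaller $\kappa>0$, this holds with a smaller positive constant in place of $A$.

(c) For every $\kappa<\kappa_-$ there is a continuous, homogeneous, isotropic, incompressible field on $\mathbb R^3$ that obeys the law up to $\kappa$ and gives equality in (\ref{far}) at every $r>0$.}

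\medskip
In our units the right side of (\ref{far}) is $-(A+o(1))x^\theta$, independent of $r$. In particular, under the hypothesis of (b) all structure functions are finite.

\medskip\noindent{\bf Estimates for large $w$.} For $|z|\le w^{3/5}$ we have $\epsilon(z)=z^2/2+O((1+|z|)^3/w)$. The normalization, mean and variance of $F_w$ differ from their Gaussian values by $O(1/w)$. Hence, on the support of $f_w$,
\begin{equation}
\ln f_w(z)=-\tfrac12\ln2\pi-\frac w2\ln\Big(1+\frac{z^2}w\Big)+O\Big(\frac{(1+|z|)^3}{w}\Big).\label{dens}
\end{equation}
Fix $K$ and let $z=x/\sigma\le K\sqrt w$. Up to $2K\sqrt w$, $J$ is comparable to $z^2$, its $z$-derivative is comparable to $z$, and the error in (\ref{dens}) is $O((1+J)w^{-1/2})$. The mass beyond $2K\sqrt w$ is relatively $O(e^{-cw})$, because the error is $o(w)$ everywhere. Integration gives
\begin{equation}
\ln T_r^\pm(x)=-J+O\big(\ln(2+J)+Jw^{-1/2}\big),\label{tail}
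\end{equation}
where the interval $[z,z+1/(1+z)]$ suffices for the lower bound.

Differentiating (\ref{F}) gives $\partial_w\ln F_w=O((1+z^4)/w^2)$, and $z\partial_z\ln F_w=O(z^2)$ for $|z|\ge1$. The first bound shows that the normalization, mean and variance have $w$-derivatives $O(w^{-2})$. So $w\partial_w\ln f_w$ and $z\partial_z\ln f_w$ are $O(w)$ for $1\le|z|\le2K\sqrt w$. Using (\ref{dens}) for $|z|\le1$, we obtain for any $\gamma>1$
\begin{equation}
T^\pm_{r'}(x')=(1+o(1))T^\pm_r(x)\quad\text{if}\quad r'/r,\ x'/x=1+O(w^{-\gamma}).\label{cont}
\end{equation}
The same holds for the tail $\Phi_r$ of the centered Gaussian density $\varphi_r$ with variance $\sigma^2$.

\medskip\noindent{\bf Proof of (a).} Choose $\rho<\rho_+$ with $k(\rho)\le\kappa$, so that $g(\rho)>g_*+g(\rho_*+\rho)$. For large $S$ put
\[
r=\rho S^{1/\delta},\quad R=\rho_*S^{1/\delta},\quad x_1=Q(R,S),\quad x_2=Q(R+r,S).
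\]
Then $x_1+x_2=(1-c)Q(r,S)$, so $J(r,x_1+x_2)=(1-c')S$ with $c'>0$ independent of $S$. All three amplitudes in (\ref{tri}) lie in the range where the law holds. By (\ref{tail}), the left side is $e^{-(1-c'+o(1))S}$ and the right side is $e^{-(1+o(1))S}$. This is impossible for large $S$. $\Box$

\medskip\noindent{\bf Proof of (b).} Put $S=(x/2g_*)^\theta$ and $R=\rho_*S^{1/\delta}$, so that $x/2=Q(R,S)$. The law holds at amplitude $x/2$ for both $R$ and $R+r$. As $r$ is fixed and $R\to\infty$, we have $J(R+r,x/2)=(1+o(1))S$. Now (\ref{tri}) and (\ref{tail}) give $P(|u(r)|>x)\le e^{-(1+o(1))S}$. For $\kappa<\kappa_*$, replace $\rho_*$ by the root of $k(\rho)=\kappa$ and $g_*$ by $g(\rho)$. $\Box$

\section{A velocity field that attains the bounds}

We prove (c). The field is Gaussian with high probability. Otherwise it is a periodic ``block'', designed to supply differences of one amplitude at one distance while staying below the predicted tails elsewhere.

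We may assume $\kappa\ge\kappa_*$. Fix $\kappa'\in(\kappa,\kappa_-)$ and exponents with
\[
\gamma>1,\qquad \gamma H<\mu<\beta<1/2 .
\]
Unless stated otherwise, $o(1)$ refers to $r_1\to\infty$ and is uniform in $r\ge r_1$ and $0\le x\le\kappa\sigma\sqrt w$. We write $S=J(r,x)$.

\subsection*{The Gaussian part and the excess}

Take three independent Gaussian fields with covariance proportional to $e^{-r^2/\ell^2}$ as a vector potential. Its curl is isotropic and incompressible, with longitudinal structure function proportional to $1-e^{-r^2/\ell^2}$. By
\begin{equation}
\frac{2h}{\Gamma(1-h)}\int_0^\infty\big(1-e^{-r^2/\ell^2}\big)\ell^{2h}\,\frac{d\ell}\ell=r^{2h}\qquad(0<h<1),\label{gauss}
\end{equation}
an independent superposition of such fields, with $h=H$, is a continuous Gaussian field whose differences have density $\varphi_r$.

Let $\mathcal D$ be the set of pairs $(r_0,x_0)$ with
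\[
r_0\ge r_1/2,\qquad S_0:=J(r_0,x_0)\ge w_0^\beta,\qquad 0<x_0\le\kappa'\sigma_0\sqrt{w_0},
\]
where $w_0=w(r_0)$ and $\sigma_0=\sigma(r_0)$. Define the excess density and its tail by
\[
n^\pm(r_0,x_0)=\max\{p_{r_0}(\pm x_0)-\varphi_{r_0}(x_0),0\}\,1_{\mathcal D},\qquad
N^\pm_{r_0}(x)=\int_x^\infty n^\pm\,dx_0 .
\]
For $|z|\le\kappa'\sqrt w$, the quantity $z^2/2-J$ lies between $cz^4/w$ and $z^4/4w$. So (\ref{dens}) gives $p_r\ge(1-o(1))\varphi_r$ in this range, and $p_r=(1+o(1))\varphi_r$ where $J\le w^\beta$. The tails beyond $\kappa'\sigma\sqrt w$ are negligible by (\ref{tail}). Together with (\ref{cont}) this yields
\begin{equation}
N^\pm_{r'}(x')=T^\pm_r(x)-\Phi_r(x)+o(T^\pm_r(x))\quad\text{if}\quad r'/r,\ x'/x=1+O(w^{-\gamma}).\label{exc}
\end{equation}

\subsection*{The blocks}

Choose a smooth function $\chi(s)$ that equals 1 for $s\le1/3$, is less than 1 for $s>1/3$, vanishes for $s\ge1$, and satisfies $-1\le s\chi'\le0$. This is possible because $\ln3>1$. For a unit vector $e$ define the eddy
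\[
W(y)=\mathrm{curl}\,\big[\tfrac12\chi(|y|)\,e\times y\big].
\]
Its radial and tangential parts are those of $e$ multiplied by $\chi$ and $\chi+s\chi'/2$. So $W=e$ in the core $|y|\le1/3$, and $|W|<1$ elsewhere.

For $(r_0,x_0)\in\mathcal D$ put $\ell=r_0w_0^{-\gamma}$. Take two points with $P_+-P_-=r_0e$. The block of sign $+$ consists of a background $V$ and the pair of eddies
\[
aW\big((y-P_+)/\ell\big)-aW\big((y-P_-)/\ell\big),
\]
repeated on a cubic lattice of spacing $\Lambda$. The block of sign $-$ is its negative. Each block is given a uniformly random translation and rotation, which makes it homogeneous and isotropic.

The choice of $V$, $a$ and $\Lambda$ depends on $\rho_0=r_0/S_0^{1/\delta}$. Since $\kappa'<\kappa_-$, we have $\rho_0\ge\rho'$ for some fixed $\rho'>\rho_-$. Fix $\rho''>\rho_*$ with $g(\rho'')<2g_*$. Call a difference {\em paired} if its two endpoints lie in the two different eddies of one pair.

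\medskip\noindent{\em Case $\rho_0\le\rho''$.} Take $V=0$, $a=x_0/2$ and $\Lambda=Mr_0$. Here $M\ge4$ is a constant so large that $g\ge4g_*$ on $[(M-2)\rho',\infty)$. In this case $x_0\le2(1-c)g_*S_0^{1/\theta}$. Every unpaired difference at any distance $r$ satisfies
\begin{equation}
|u|\le(1-c)\,Q(r,S_0).\label{b1}
\end{equation}
Indeed, if at most one endpoint lies in an eddy, then $|u|\le x_0/2$, while $Q\ge g_*S_0^{1/\theta}$. Otherwise $|u|\le x_0$, and either $r\le2\ell$ or $r\ge(M-2)r_0$. Both alternatives give $Q\ge4g_*S_0^{1/\theta}$, the first because $g(\rho)\to\infty$ as $\rho\to0$.

\medskip\noindent{\em Case $\rho_0>\rho''$.} Now $h=h(\rho_0)$ lies in $[h(\rho''),H]$, away from 0. By convexity,
\begin{equation}
Q(r,S_0)\ge x_0t^h,\qquad t=r/r_0 .\label{conv}
\end{equation}
Let $V$ be the shear wave $B\,\psi(y_1/L)\,e_2$, where $\psi$ has period 2 and $\psi(s)=|s|$ on $[-1,1]$. Its largest longitudinal difference at distance $r$ is $B\omega(r/L)$, with
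\[
\omega(s)=\max_{0\le\phi\le\pi/2}\sin\phi\,\min(s\cos\phi,1)=
\begin{cases}s/2,&s\le\sqrt2,\\ (1-s^{-2})^{1/2},&s\ge\sqrt2.\end{cases}
\]
The function $\omega(s)s^{-h}$ increases strictly up to $s_h=(1+1/h)^{1/2}$ and then decreases strictly. Choose
\[
a=x_0w_0^{-\mu},\qquad L=r_0/s_h,\qquad B\omega(s_h)=x_0-2a .
\]
Put $P_-=0$ and $P_+=(L,\sqrt{r_0^2-L^2},0)$. The wave then has difference $x_0-2a$ between these points. Let $\Lambda$ be the smallest multiple of $2L$ that exceeds $4r_0$.

The wave contributes at most $(x_0-2a)t^h$ to any difference. For $t\notin[\frac12,\frac32]$ it contributes at most $(1-c)x_0t^h$, uniformly in $h$. The eddies contribute at most
\[
Ca\min(1,r/\ell)\le Ca(r/\ell)^h\le Cw_0^{\gamma H-\mu}x_0t^h=o(x_0t^h).
\]
By (\ref{conv}), the bound (\ref{b1}) holds for $t\notin[\frac12,\frac32]$. For $t\in[\frac12,\frac32]$, an unpaired difference has at most one endpoint in an eddy. Then $|u|\le(x_0-2a)t^h+a$, and $2t^h-1\ge\sqrt2-1$. Therefore
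\begin{equation}
|u|\le(1-cw^{-\mu})\,Q(r,S_0),\qquad \tfrac12\le r/r_0\le\tfrac32 .\label{b2}
\end{equation}

\medskip\noindent{\em Paired differences, in both cases.} Write the endpoints as $P_-+\ell\xi$ and $P_++\ell\xi'$. Then $r/r_0=1+O(w^{-\gamma})$, and for the block of sign $+$
\begin{equation}
u=x_0-2a+a\,e\cdot\big(W(\xi)+W(\xi')\big)+O(x_0w^{-\gamma}).\label{pair}
\end{equation}
Fix a small $\tau>0$, and call the difference {\em principal} if $|\xi|,|\xi'|\le(1+\tau)/3$. If a paired difference is not principal, then $|W|\le1-c$ at one endpoint, with $c$ depending on $\tau$. Since $a\ge x_0w_0^{-\mu}$ and $Q(r,S_0)=x_0(1+O(w^{-\gamma}))$, it satisfies (\ref{b2}).

Thus every difference that is not principal satisfies (\ref{b1}) or (\ref{b2}).

\subsection*{The weights}

Let $\mathcal V(d)$ be the volume of a ball of radius $d$. Select the block $(r_0,x_0,\pm)$ with probability
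\begin{equation}
\frac{2\pi r_0^2\Lambda^3}{\mathcal V(\ell/3)^2}\;n^\pm(r_0,x_0)\,dr_0\,dx_0 .\label{wt}
\end{equation}
Since $\Lambda\le Cr_0$ and $dx_0\le C\sigma_0\,dS_0$, eq.~(\ref{dens}) bounds this by
\begin{equation}
Cw_0^{6\gamma}\exp\big[-(1-Cw_0^{-1/2})S_0\big]\,d\ln r_0\,dS_0 .\label{wtb}
\end{equation}
On $\mathcal D$ we have $w_0\le S_0^{1/\beta}$ and $S_0\ge S_{\min}=(r_1/2)^{\delta\beta}$. So for $S'\ge S_{\min}$ the blocks with $S_0\ge S'$ have total probability at most $e^{-(1-o(1))S'}$. In particular, all blocks together have probability $o(1)$.

We next show that only principal differences matter. The derivative $\partial\ln Q/\partial\ln S$ is bounded for $S\le Cw$. Hence a difference satisfying (\ref{b1}) can exceed $x=Q(r,S)$ only if
\[
S_0\ge S'=\max\{(1+c)S,\ S_{\min}\}.
\]
By (\ref{tail}), the total probability of such blocks is at most $e^{-cS'}T_r^\pm(x)=o(T_r^\pm(x))$.

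A difference satisfying (\ref{b2}) can exceed $x$ only if $r_0\in[2r/3,2r]$ and
\[
S_0\ge S'=\max\{(1+cw^{-\mu})S,\ cw^\beta\}.
\]
By (\ref{wtb}) and (\ref{tail}), the total probability of such blocks divided by $T_r^\pm(x)$ is at most
\[
w^C\exp\big[-(1-Cw^{-1/2})S'+(1+Cw^{-1/2})S\big]\le w^Ce^{-cw^{\beta-\mu}}=o(1).
\]
Here we used $\mu<\beta<1/2$.

To count the principal differences, let $\mathcal K$ be the convolution of the indicator of a ball of radius $d\le\ell$ with itself. Let $G_d(r_0)$ be the average of $\mathcal K(rn-r_0e)$ over unit vectors $n$. The two endpoints lie within $d$ of the two centers of a pair, in either order, with probability $2G_d(r_0)/\Lambda^3$. Since $\mathcal K$ is radial, we may average over $e$ instead of $n$. This gives
\begin{equation}
\int_0^\infty4\pi r_0^2\,G_d(r_0)\,dr_0=\int_{\mathbb R^3}\mathcal K=\mathcal V(d)^2 .\label{geo}
\end{equation}
By (\ref{pair}), a principal difference has the sign of its block and size at most $x_0(1+Cw^{-\gamma})$. If both endpoints lie in the cores, its size is at least $x_0(1-Cw^{-\gamma})$. The contribution of these differences to $P(\pm u(r)>x)$ therefore lies between two integrals of the form
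\[
\int\frac{4\pi r_0^2\,G_d(r_0)}{\mathcal V(\ell/3)^2}\,N^\pm_{r_0}(x')\,dr_0,\qquad x'=x(1+O(w^{-\gamma})),
\]
with $d=\ell/3$ and $d=(1+\tau)\ell/3$. Only $|r_0-r|\le2\ell$ contributes. There $\ell$ is constant up to a factor $1+o(1)$, and $G_d$ is monotone in $d$. By (\ref{geo}) and (\ref{exc}), the contribution is
\[
T_r^\pm(x)-\Phi_r(x)+\big(O(\tau)+o(1)\big)T_r^\pm(x).
\]

Give the remaining probability, $1-o(1)$, to the Gaussian field. It supplies $(1-o(1))\Phi_r(x)$. Taking first $\tau$ small and then $r_1$ large, we obtain the law up to $\kappa$ with any prescribed tolerance.

\subsection*{The far tails}

For each integer $j\ge j_1$ add one more block, with probability $e^{-j}$ taken from the Gaussian part. It has
\[
V=0,\qquad a=(1-j^{-1/3})\,g_*j^{1/\theta},\qquad \ell=j^{-2},\qquad \Lambda=M'j^{1/\delta},
\]
and $r_0$ uniformly distributed on $[1/j,\,j^{1/(2\delta)}]$. Choose $M'$ so that $g\ge4g_*$ on $[M'/2,\infty)$.

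These blocks do not spoil the agreement just proved. If $r\le2j^{1/(2\delta)}$, then $S\le Cw\le C\sqrt j$. At larger $r$, either at most one endpoint lies in an eddy or $r\ge\Lambda/2$, so $|u|\le(1-j^{-1/3})Q(r,j)$. In both cases the block can contribute to $P(\pm u(r)>x)$ only if $j\ge\max(j_1,S+cS^{2/3})$. By (\ref{tail}), $T_r^\pm(x)\ge ce^{-S-C\sqrt S}$. So the added probability is an arbitrarily small fraction of $T_r^\pm(x)$ when $j_1$ is large.

Now fix $r>0$ and let $j\to\infty$. By (\ref{geo}), in block $j$ the endpoints lie in the two cores with probability at least $j^{-C}$, and then $u=(2+o(1))g_*j^{1/\theta}$. For large $x$ we can thus choose $j=(1+o(1))(x/2g_*)^\theta$ with $P(|u(r)|>x)\ge j^{-C}e^{-j}$. With (b), this gives equality in (\ref{far}). $\Box$

\subsection*{Ergodicity}

On a bounded range of distances the mixture can be replaced by a stationary ergodic field, with an arbitrarily small increase of the tolerance. In each cell of a Poisson-Voronoi tessellation place an independent copy of the field, shifted to vanish at the nucleus. Write it as the curl of $\int_0^1t\,v(ty)\times y\,dt$. Multiply this potential by a smooth, isotropically defined cutoff that vanishes near the cell boundary and equals 1 at distance more than 1 from it, and take the curl.

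The result is continuous, incompressible and isotropic. It is ergodic because it is a translation-covariant function of a marked Poisson process. As the Poisson intensity tends to zero, the probability that a given pair of points feels a boundary tends to zero. On the bounded range considered, $T_r^\pm(x)$ is bounded below, so the relative change of the tails also tends to zero.

\section{Comparison with the experimental measurements}

For $H=1/3$ and the measured $\delta$, the constants of Theorem 1 are as follows.

\begin{center}
\begin{tabular}{rcccccc}
$Re$ & $\delta$ & $\theta$ & $A$ & $\kappa_*$ & $\kappa_-$ & $\kappa_+$\\ \hline
69000 & 0.440 & 0.80 & 0.28 & 2.9 & 19.96 & 19.98\\
133000 & 0.395 & 0.74 & 0.30 & 3.3 & 23.04 & 23.05\\
266000 & 0.360 & 0.70 & 0.33 & 3.6 & 26.31 & 26.32\\
540000 & 0.326 & 0.66 & 0.36 & 4.1 & 30.65 & 30.66
\end{tabular}
\end{center}

The digits of $\kappa_\pm$ are given only to show the size of the gap, which we have not closed.

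The theorem concerns large $w$, but inequality (\ref{tri}) holds at any $w$. Take $\delta=0.326$ and $w=10$, that is, $r\approx17\eta$. The asymptotic threshold is $\kappa_+\sqrt w\approx97$ standard deviations. For the symmetric formula, put
\[
s=\frac1{2\alpha},\quad m=(w-1)s,\quad b^2=\frac{\Gamma(s)\Gamma(m)}{\Gamma(3s)\Gamma(m-2s)},\quad t=(z/b)^{2\alpha}.
\]
Then $P(|u|>z\sigma)$ is an incomplete beta function. It lies between $(1+t)^{-m}/[mB(s,m)]$ and $(1+1/t)^{1-s}$ times that value.

At $z=100$ we have $b=3.03$, $t=339$, and a probability of $7\times10^{-15}$. Take $R=16.6r$, where $w=25$. At half the amplitude, $R$ and $R+r$ have $t=11.8$ and $11.2$, and each gives a probability below $10^{-15}$. So (\ref{tri}) is violated at $100$ standard deviations, and all three distances lie in the measured scaling range.

This amplitude is far beyond the fitted range. Our result therefore does not contradict the fits of \cite{BLS}. It rules out their extrapolation to infinite amplitude, on which the non-existence of high moments was based.

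The lower threshold $\kappa_*$ is within reach of experiment. For $x>\kappa_*\sigma\sqrt w$, the function $J(r,x)$ increases with $r$. The law then makes a difference of given size {\em more} frequent at the smaller of two nearby distances. At $w=10$ this asymptotic threshold is about 13 standard deviations, where the formula gives a probability of about $4\times10^{-7}$. A record that resolves such probabilities should show either a crossing of the unnormalized tails or a departure from the Tsallis form.

\section{Bounding $q(r,Re)$ at large Reynolds numbers}

Theorem 1(c) needs large $w$. The measured $\delta$ decreases with $Re$, which suggests a second limit, $\delta\to0$ with $w$ in a fixed range. This limit includes the value $w=4$ proposed in \cite{BLS}.

Use the symmetric formula, fix $3<w_1<w_2$, and let $w(r_i)=w_i$. Let $K(\delta)$ be the supremum of the numbers $K$ for which some homogeneous field reproduces $T_r^\pm(x)$, within a fixed tolerance, for $r_1\le r\le r_2$ and $0\le x\le K\sigma(r)$.

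\medskip\noindent{\bf Theorem 2.} {\em For $0<H<1$ and any tolerance,
\begin{equation}
\lim_{\delta\to0}\ \delta\ln K(\delta)=H\Big(1-\frac1{w_1}\Big).\label{lim}
\end{equation}
The limit is the same if only stationary, ergodic, isotropic, incompressible fields are admitted.}

\medskip\noindent{\bf Proof.} Write $\nu=w-1$. Uniformly for $w\in[w_1,w_2]$, the tail at $z$ standard deviations is comparable to $\min(1,z^{-\nu})$.

Suppose the law holds up to $K=e^{\lambda/\delta}$. Apply (\ref{tri}) with $r=r_1$, $R=r_1e^{t/\delta}$ and $x_1=x_2=K\sigma(r_1)/2$, for a small fixed $t>0$. Taking logarithms and letting $\delta\to0$ gives
\[
(w_1-1)\lambda\ge(w_1e^t-1)(\lambda-Ht).
\]
The two sides agree at $t=0$. Differentiating there gives $\lambda\le H(1-1/w_1)$.

For the converse we use the Gaussian mixture idea of \cite{dyn} and the quantile matching of \cite{warn}. We must also modify the quantiles so that they define valid structure functions.

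Let $\Gamma_m$ be a gamma variable of shape $m$. Let $\Sigma$ be an independent one-sided stable variable, with $\langle e^{-s\Sigma}\rangle=e^{-s^\alpha}$ \cite{feller}. Then
\[
\big(1+|z/b|^{2\alpha}\big)^{-w/2\alpha}=\big\langle\exp\big(-z^2\,\Gamma_{w/2\alpha}^{1/\alpha}\,\Sigma/b^2\big)\big\rangle .
\]
Normalizing each Gaussian replaces $\Gamma_{w/2\alpha}$ by $\Gamma_{\nu/2\alpha}$. It also replaces $\Sigma$ by $\tilde\Sigma$, whose density is that of $\Sigma$ weighted by $\Sigma^{-1/2}$. We have $\Gamma_m=\Gamma_{m+1}e^{-E/m}$ in law, with $E$ an independent standard exponential variable. So $f_w$ is the density of
\[
e^{E/\nu}\,\Xi_w\,Z,\qquad \Xi_w=b\,(2\tilde\Sigma)^{-1/2}\,\Gamma_{1+\nu/2\alpha}^{-1/2\alpha},
\]
where $Z$ is standard normal and the three factors are independent.

Since $\Sigma$ has all negative moments and $2\alpha>6/5$, the moment $\langle\Xi_w^{\nu+1}\rangle$ is uniformly bounded. Write $\Xi_w=\xi_w(U)$, with $U$ uniform on $(0,1)$ and $\xi_w$ the quantile function. It is positive and jointly continuous in $w$ and $U$. The two-sided tail of $f_w$ equals
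\[
\big\langle\min\big(1,\ |\xi_w(U)Z/z|^\nu\big)\big\rangle .
\]
By H\"older's inequality, clipping $U$ to $[\tau,1-\tau]$ changes this by a relative amount that tends to zero with $\tau$, uniformly in $z$ and $w$. Fix a small $\tau$ and clip $U$.

Given $\lambda<H(1-1/w_1)$, choose $h_0>0$ with $\lambda<(H-h_0)(1-1/w_1)$. The function $\sigma(r)e^{E/\nu(r)}$ has logarithmic slope $H-\delta Ew/\nu^2$, which increases with $r$. The slope is at least $h_0$ exactly when
\[
E\le E_c(r)=\frac{(H-h_0)\nu^2}{\delta w}.
\]
If $E>E_c(r_2)$, take $v=0$. Otherwise let $h(r)$ be the larger of this slope and $h_0$. Let $a_0(r)$ be the function with logarithmic slope $h(r)$ that equals $\sigma e^{E/\nu}$ at $r_2$, and put $a(r)=a_0(r)\xi_{w(r)}(U)$. Outside $[r_1,r_2]$ keep $h$ and $w$ constant. At a given $r\in[r_1,r_2]$, $a_0$ has been altered only on an event of probability $e^{-E_c(r)}$. This is $o(K^{-\nu})$ for $K=e^{\lambda/\delta}$, and so is negligible.

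Conditionally on $E$ and $U$, let $v$ be the isotropic incompressible Gaussian field with longitudinal structure function
\[
D(r)=\int_0^\infty\big(1-e^{-r^2/\ell^2}\big)\frac{2h(\ell)}{\Gamma(1-h(\ell))}\,a(\ell)^2\,\frac{d\ell}\ell .
\]
It exists because the weight is positive and $h_0\le h\le H<1$. Since $E\le C/\delta$, we have $|dh/d\ln r|\le C\delta$. Hence $h(sr)-h(r)\to0$ and $a(sr)/a(r)-s^{h(r)}\to0$ as $\delta\to0$. The convergence is uniform in $r$, $E$ and $U$ for $s$ in compact sets. Also $a(sr)/a(r)\le C\max(s^{h_0},s^H)$.

Dominated convergence and (\ref{gauss}) now give $D(r)=(1+o(1))a(r)^2$ uniformly. A factor $1+o(1)$ in the amplitude changes a power-law tail by a factor $1+o(1)$. So the law holds up to $K=e^{\lambda/\delta}$ for all small $\delta$. The construction at the end of Section 4 makes the field stationary and ergodic. $\Box$

\medskip
We finally return to the idealized limit $Re\to\infty$ of \cite{BLS}, with $r_1=\eta$, $w_1=4$ and $H=1/3$. If $\delta$ tends to a positive limit, (\ref{tri}) keeps $K$ bounded, since the tails at $2\eta$ and $3\eta$ decay faster than the one at $\eta$. The $w=4$ density can therefore hold on a growing range of amplitudes only if $\delta\to0$. In that case Theorem 2 gives the sharp condition
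\[
\delta\le\frac{1+o(1)}{4\ln K}.
\]

The proposed divergence of the flatness also needs $\delta\to0$. Let $R=(3/2)^{1/\delta}\eta$, where $w=6$. Suppose the flatness at $R$ and $R+\eta$ stays bounded, as the formula predicts. Minkowski's inequality, applied to the identity behind (\ref{tri}), then bounds the flatness at $\eta$ by $C(3/2)^{4H/\delta}$.

If the range is to reach the large-scale velocity, then $K\sim Re^{1/4}$ and $\delta\le(1+o(1))/\ln Re$. An exponent inversely proportional to $\ln Re$ was proposed on other grounds by Castaing and coworkers \cite{cast,cgm}. The measured values $1/\delta=2.27$, $2.53$, $2.78$, $3.07$ do grow by nearly equal steps as $Re$ doubles. They are too far from the limit $\delta\to0$ to test the constant in (\ref{lim}). Existence of a field at the experimental values themselves, $w\approx10$ and $\delta\approx1/3$, is covered by neither theorem and remains open.

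\end{document}
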